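\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hV}{\widehat{V}}
\let\epsilon=\varepsilon
\let\theta=\vartheta
\let\phi=\varphi

\begin{document}

\title{A short proof of the presentation of fusion categories\\ by graphs and relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
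\maketitle

\begin{abstract}
Canonical Tannaka duality attaches a Weak Hopf Algebra $H$ to every split
multi-fusion category. Pfeiffer showed that $H$ is the quotient of the Weak
Bialgebra of a finite graph by two families of relations. The first comes from
the endomorphisms of the tensor powers of a generating object, and the second
sets certain group-like elements equal to one. We give a short proof of this
theorem. The quotient by the first family embeds in the polynomial ring $H[t]$,
and its map to $H$ becomes evaluation at $t=1$. The kernel of this evaluation
is then found from a single identity. The argument uses neither comodules nor
the antipode. It works over any field and does not require a simple monoidal
unit. If the unit is simple, two relations of the second family are enough.
\end{abstract}

\noindent{\small Mathematics Subject Classification (2020): 16T05, 18M20}

\section{Introduction}

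A split multi-fusion category over a field $k$ is a $k$-linear monoidal
category $\cC$ with duals in which every object is a finite direct sum of
objects from a finite list $(V_j)_{j\in I}$, with
$\Hom(V_i,V_j)=\delta_{ij}\,k$. The monoidal unit $\one$ may be decomposable.
By a theorem of Hayashi~\cite{Ha99b}, such a category is equivalent to the
category of finite-dimensional comodules of a canonical Weak Hopf Algebra $H$.
As a coalgebra, $H$ is a direct sum of matrix coalgebras $H_j$, one for each
$V_j$.

Suppose that every $V_j$ occurs in a tensor power of one object $M$. The
fusion rules of $M$ define a finite graph $\cG$, and the pairs of paths of
equal length in $\cG$ span a Weak Bialgebra (WBA) $H[\cG]$.
Pfeiffer~\cite{Pf11} constructs surjections
\begin{equation}
H[\cG]\longrightarrow H[\cG,\cE]\overset{\bar\pi}{\longrightarrow}H .
\end{equation}
The first one imposes relations that come from a system $\cE$ of generators of
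the algebras $\End(M^{\otimes n})$. His main
theorem~\cite[Theorem~5.7]{Pf11} says that the kernel of $\bar\pi$ is
generated by the elements $g-1$ with $g$ group-like and $\bar\pi(g)=1$.

The proof in~\cite{Pf11} proceeds through comodules. It classifies the simple
comodules of $H[\cG,\cE]$. It then characterizes the comodules that a
homomorphism of WBAs sends to the monoidal unit, building on structure theory
from~\cite{Ni02,Sc03,Ve03}. Finally, it follows matrix coalgebras through the
quotient map. In this article, we replace these steps by a computation with
polynomials.

We first record the length of a path by a central variable $t$. This
identifies $H[\cG,\cE]$ with the sub-WBA
\begin{equation}
\label{eq_intro}
B=\bigoplus_{n\geq0}\ \bigoplus_{V_j\leq M^{\otimes n}}H_j\,t^n\ \subseteq\ H[t],
\end{equation}
where $\leq$ means `is isomorphic to a direct summand of'. The map $\bar\pi$
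becomes evaluation at $t=1$. Its kernel is therefore spanned by the
differences $xt^m-xt^n$ with $x\in H_j$ and $V_j$ a summand of both
$M^{\otimes m}$ and $M^{\otimes n}$.

Assume for the moment that $\one$ is simple, and choose $r$ with
$V_j^\ast\leq M^{\otimes r}$. Since $\one\leq V_j\otimes V_j^\ast$, the
group-like elements $t^{m+r}$ and $t^{n+r}$ belong to $B$. The theorem now
follows from
\begin{equation}
\label{eq_introidentity}
xt^m-xt^n=(t^{m+r}-1)\,xt^n-(t^{n+r}-1)\,xt^m .
\end{equation}
If $\one$ is not simple, the same identity works with $t^\ell$ replaced by
$1-u+ut^\ell$ for a suitable idempotent $u\in H$. This case is part of the
statement in~\cite{Pf11}, although one step of the proof given there needs
$\one$ to be simple (Subsection~\ref{sect_multi}).

The WBA of a graph is due to Hayashi~\cite{Ha96}, who used it to extend the
Faddeev--Reshetikhin--Takhtajan (FRT) construction~\cite{FRT90} to face
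models~\cite{Ha99a}. The closest precedent for~\eqref{eq_intro} is a result of
Domokos and Lenagan~\cite[Proposition~3.1]{DL04}. For the quantum groups
$G_q=SL_q(N)$, $O_q(N)$, $Sp_q(N)$ at generic $q$, they embed the FRT
bialgebra in $\mathcal{O}(G_q)\otimes\mathbb{C}[z]$ and describe the image in
the same way. They deduce the embedding from the presentation of
$\mathcal{O}(G_q)$ by a relation $\mathcal{D}_q=1$, whereas we prove the
embedding first and deduce the presentation. Multiplying the fundamental
matrix by a central variable is also the tensor complexification of compact
matrix quantum groups~\cite{TW17,Gr22}. Two ideas are retained
from~\cite{Pf11}. One is that each homogeneous component of $H[\cG,\cE]$ is a
tensor product over $\End(M^{\otimes n})$. The other is to compare two degrees
by tensoring with a dual object, which is what~\eqref{eq_introidentity} does
on elements. No result of~\cite{Pf11} is used in our proof.

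Section~\ref{sect_prelim} recalls the definition of $H$. In
Section~\ref{sect_cover}, we map $H[\cG]$ to $H[t]$, and in
Section~\ref{sect_fixed}, we compute the kernel of this map. The main theorem
is stated and proved in Section~\ref{sect_different}.
Section~\ref{sect_examples} contains two examples.

\section{Preliminaries}
\label{sect_prelim}

Throughout, $k$ is an arbitrary field and $\cC$ is an essentially small,
$k$-linear, additive monoidal category in which every object has a left dual.
We assume that there is a finite family $(V_j)_{j\in I}$ of non-zero objects
with $\End(V_j)=k\id$ and $\Hom(V_i,V_j)=0$ for $i\neq j$, such that every
object is a finite direct sum of objects $V_j$. Associativity and unit
constraints are omitted from the notation, as the coherence theorem permits.
We put $M^{\otimes 0}=\one$.

\subsection{Weak Bialgebras}

A WBA~\cite{BNS99} is a unital algebra and counital coalgebra in which
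$\Delta$ is multiplicative and, in Sweedler's notation
$\Delta(x)=x'\otimes x''$,
\begin{gather*}
\epsilon(xyz)=\epsilon(xy')\epsilon(y''z)=\epsilon(xy'')\epsilon(y'z),\\
(\Delta\otimes\id)\Delta(1)=(\Delta(1)\otimes1)(1\otimes\Delta(1))
=(1\otimes\Delta(1))(\Delta(1)\otimes1).
\end{gather*}
Homomorphisms preserve the multiplication, unit, comultiplication and counit.

\begin{definition}
An element $g$ of a WBA is \emph{group-like} if
\begin{equation}
\label{eq_grouplike}
\Delta(g)=(g\otimes g)\Delta(1)=\Delta(1)(g\otimes g)
\qquad\text{and}\qquad
1'\epsilon(g1'')=1=\epsilon(1'g)1''.
\end{equation}
\end{definition}

If $H$ is a WBA, so is its tensor product $H[t]$ with the bialgebra $k[t]$.
Here $t$ is central, $\Delta(xt^n)=x't^n\otimes x''t^n$ and
$\epsilon(xt^n)=\epsilon(x)$. Evaluation at $t=1$ is a homomorphism
$H[t]\to H$.

\subsection{The universal coend}

Let $\hV=\bigoplus_{j\in I}V_j$, and let $\lambda_j\in\End(\hV)$ be the
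idempotent belonging to $V_j$. The \emph{long canonical functor} is
$\omega X=\Hom(\hV,\hV\otimes X)$. We identify $(\omega X)^\ast$ with
$\Hom(\hV\otimes X,\hV)$ by the pairing
$\langle\theta,v\rangle=\sum_jc_j$, where $\theta\circ v=\sum_jc_j\lambda_j$.
A morphism $f$ acts on vectors and covectors by
\[
fv=(\id_{\hV}\otimes f)\circ v,\qquad \theta f=\theta\circ(\id_{\hV}\otimes f).
\]
For $v\in\omega X$, $w\in\omega Y$, $\theta\in(\omega X)^\ast$ and
$\zeta\in(\omega Y)^\ast$, we put
\[
v*w=(v\otimes\id_Y)\circ w\in\omega(X\otimes Y),\qquad
\theta*\zeta=\zeta\circ(\theta\otimes\id_Y)\in\omega(X\otimes Y)^\ast .
\]
Both products are associative, and for $f\in\End(X)$ they satisfy
\begin{equation}
\label{eq_natural}
(fv)*w=(f\otimes\id_Y)(v*w),\qquad
(\theta f)*\zeta=(\theta*\zeta)(f\otimes\id_Y).
\end{equation}

The \emph{universal coend} $H$ is the vector space spanned by symbols
$[\theta|v]_X$, bilinear in $\theta\in(\omega X)^\ast$ and $v\in\omega X$,
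subject to
\begin{equation}
\label{eq_coend}
[\zeta|fv]_Y=[\zeta f|v]_X\qquad
\text{for all }f\colon X\to Y,\ v\in\omega X,\ \zeta\in(\omega Y)^\ast .
\end{equation}
The following standard description of $H$ is the only part of Tannaka duality
that we use.

\begin{theorem}[{\cite{Ha99b}; see also \cite{Pf09,Mc12}}]
\label{thm_coend}
The space $H$ is a WBA with
\begin{align*}
[\theta|v]_X\,[\zeta|w]_Y&=[\theta*\zeta\,|\,v*w]_{X\otimes Y},&
1&=[\id_{\hV}|\id_{\hV}]_\one,\\
\Delta([\theta|v]_X)&=\textstyle\sum_i[\theta|e_i]_X\otimes[e^i|v]_X,&
\epsilon([\theta|v]_X)&=\langle\theta,v\rangle,
\end{align*}
where $(e_i)$ and $(e^i)$ are any dual bases of $\omega X$ and
$(\omega X)^\ast$. Moreover $H=\bigoplus_{j\in I}H_j$, where $H_j$ is a copy
of $(\omega V_j)^\ast\otimes\omega V_j$, embedded by
$\theta\otimes v\mapsto[\theta|v]_{V_j}$.
\end{theorem}

The last statement reflects the fact that a linear form on $H$ is a natural
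endomorphism of $\omega$, and that such an endomorphism can be prescribed
freely on the spaces $\omega V_j$.

Let $C(X)\subseteq H$ be the span of all $[\theta|v]_X$. If
$X=\bigoplus_sV_{j(s)}$ with injections $\iota_s$ and projections $\kappa_s$,
then~\eqref{eq_coend} gives
\begin{equation}
\label{eq_decompose}
[\theta|v]_X=\sum_s[\theta\iota_s|\kappa_sv]_{V_{j(s)}}
\qquad\text{and}\qquad
[\zeta|w]_{V_{j(s)}}=[\zeta\kappa_s|\iota_sw]_X .
\end{equation}
Together with the formulas of Theorem~\ref{thm_coend}, this shows that
\begin{equation}
\label{eq_coefficients}
C(X)=\bigoplus_{V_j\leq X}H_j,\qquad
H_iH_j\subseteq C(V_i\otimes V_j),\qquad
\Delta(H_j)\subseteq H_j\otimes H_j .
\end{equation}

\section{A graded cover of the universal coend}
\label{sect_cover}

From now on, we fix an object $M$ that \emph{generates} $\cC$, meaning that
each $V_j$ is a summand of some $M^{\otimes n}$, $n\geq0$. The two further
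conditions on $M$ in~\cite[Definition~3.4]{Pf11} will not be needed. In this
section, we recall $H[\cG]$ and map it to $H[t]$.

\subsection{The Weak Bialgebra of the dimension graph}

\begin{definition}
The \emph{dimension graph} $\cG$ has the vertex set $\cG^0=I$. Its edges $p$
with source $\sigma(p)=j$ and target $\tau(p)=\ell$ label a chosen basis
$(e_p)$ of $\Hom(V_j,V_\ell\otimes M)$.
\end{definition}

For $n\geq1$, let $\cG^n$ be the set of paths $p=p_1\cdots p_n$, where
$\sigma(p_i)=\tau(p_{i+1})$, and put $\tau(p)=\tau(p_1)$ and
$\sigma(p)=\sigma(p_n)$. Vertices are the paths of length zero. The
concatenation $pq$ is defined when $\sigma(p)=\tau(q)$. The space $H[\cG]$ has
the basis $[p|q]_n$, where $p,q\in\cG^n$ and $n\geq0$, and the operations
\begin{align*}
[p|q]_m\,[r|s]_n&=\delta_{\sigma(p),\tau(r)}\,\delta_{\sigma(q),\tau(s)}\,[pr|qs]_{m+n},&
1&=\textstyle\sum_{j,\ell\in I}[j|\ell]_0,\\
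\Delta([p|q]_n)&=\textstyle\sum_{r\in\cG^n}[p|r]_n\otimes[r|q]_n,&
\epsilon([p|q]_n)&=\delta_{pq}.
\end{align*}
It is a WBA~\cite{Ha96}, but we only need the evident facts that it is an
algebra and a coalgebra.

\subsection{The map to the polynomial ring}

The morphisms $e_p$, $p\in\cG^1$, are the injections of direct sum
decompositions
\begin{equation}
\label{eq_edges}
V_\ell\otimes M\cong\bigoplus_{p\in\cG^1,\ \tau(p)=\ell}V_{\sigma(p)},
\end{equation}
because the map they define is bijective on every $\Hom(V_j,-)$. Let $e^p$ be
the corresponding projections. Extending by zero, we regard $e_p$ and $e^p$ as
elements of $\omega M$ and $(\omega M)^\ast$. For a path $p=p_1\cdots p_n$ and
a vertex $j$, we put
\[
e_p=e_{p_1}*\cdots*e_{p_n},\qquad e^p=e^{p_1}*\cdots*e^{p_n},\qquad
e_j=e^j=\lambda_j .
\]

\begin{lemma}
\label{la_paths}
The families $(e_p)_{p\in\cG^n}$ and $(e^p)_{p\in\cG^n}$ are dual bases of
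$\omega(M^{\otimes n})$ and $\omega(M^{\otimes n})^\ast$. If
$\sigma(p)=\tau(q)$, then $e_p*e_q=e_{pq}$ and $e^p*e^q=e^{pq}$. Otherwise
both products vanish.
\end{lemma}

\begin{proof}
Start from $\hV=\bigoplus_jV_j$, tensor on the right with $M$ a total of $n$
times, and apply~\eqref{eq_edges} each time. This gives
$\hV\otimes M^{\otimes n}\cong\bigoplus_{p\in\cG^n}V_{\sigma(p)}$ with
injections $e_p$ and projections $e^p$. Each $\Hom(\hV,V_j)$ is
one-dimensional, so the $e_p$ form a basis. The $e^p$ form the dual basis
since $e^p\circ e_q=\delta_{pq}\lambda_{\sigma(p)}$. The products for
$\sigma(p)=\tau(q)$ are immediate from the definitions. Otherwise, the two
morphisms being composed pass through different summands of $\hV$.
\end{proof}

We may thus identify the degree $n$ component $H[\cG]_n$ with
$\omega(M^{\otimes n})^\ast\otimes\omega(M^{\otimes n})$ by
$[p|q]_n=e^p\otimes e_q$, and we write $[\theta|v]_n$ for $\theta\otimes v$.
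By Lemma~\ref{la_paths}, the operations of $H[\cG]$ are then given by the same
four formulas as those of $H$ in Theorem~\ref{thm_coend}. In particular,
\begin{equation}
\label{eq_product}
[\theta|v]_m\,[\zeta|w]_n=[\theta*\zeta\,|\,v*w]_{m+n}.
\end{equation}

\begin{proposition}
\label{prop_phi}
The linear map
\[
\Phi\colon H[\cG]\to H[t],\qquad
[\theta|v]_n\mapsto[\theta|v]_{M^{\otimes n}}\,t^n,
\]
is a homomorphism of algebras and of coalgebras. Its image is the space $B$
of~\eqref{eq_intro}, which is therefore a sub-WBA of $H[t]$.
\end{proposition}

\begin{proof}
The operations on the two sides are given by the same formulas. The image is
$\bigoplus_nC(M^{\otimes n})\,t^n$, and this equals $B$
by~\eqref{eq_coefficients}.
\end{proof}

\section{The relations at a fixed power of $M$}
\label{sect_fixed}

In this section, we show that the first family of relations generates the
kernel of $\Phi$.

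\begin{definition}
An \emph{endomorphism system} is a sequence $\cE=(E^{(n)})_{n\geq0}$ of
subsets $E^{(n)}\subseteq\End(M^{\otimes n})$ such that the unital algebra
$\End(M^{\otimes n})$ is generated by $E^{(n)}$ together with, if $n\geq1$,
the elements of $\End(M^{\otimes(n-1)})\otimes\id_M$. We put
$H[\cG,\cE]=H[\cG]/I_\cE$, where $I_\cE$ is the two-sided ideal generated by
\begin{equation}
\label{eq_relations}
[\theta|fv]_n-[\theta f|v]_n,\qquad
n\geq0,\quad f\in E^{(n)},\quad
v\in\omega(M^{\otimes n}),\quad\theta\in\omega(M^{\otimes n})^\ast .
\end{equation}
\end{definition}

\begin{remark}
Every endomorphism system in the sense of~\cite[Definition~4.1]{Pf11} is one
in the above sense. If we write $fe_q=\sum_pe_pf_{p;q}$,
then~\eqref{eq_relations} with $\theta=e^r$ and $v=e_q$ reads
\[
\sum_{p\in\cG^n}[r|p]_n\,f_{p;q}-\sum_{p\in\cG^n}f_{r;p}\,[p|q]_n .
\]
These are the relations of~\cite[Definition~4.5]{Pf11}, where sequences of
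edges that do not form a path contribute zero.
\end{remark}

\begin{proposition}
\label{prop_embedding}
We have $\ker\Phi=I_\cE$. Hence $H[\cG,\cE]$ is a WBA, and $\Phi$ induces an
isomorphism $H[\cG,\cE]\cong B$.
\end{proposition}

\begin{proof}
By~\eqref{eq_coend}, $I_\cE\subseteq\ker\Phi$. For the converse, we write
$\equiv$ for congruence modulo $I_\cE$ and first show that
\begin{equation}
\label{eq_slide}
[\theta|fv]_n\equiv[\theta f|v]_n\qquad\text{for all }f\in\End(M^{\otimes n}).
\end{equation}
The morphisms $f$ for which this holds for all $\theta$ and $v$ form a unital
subalgebra $A_n$ containing $E^{(n)}$. Let $f\in A_{n-1}$ and multiply its
congruence on the right by $[\zeta|w]_1$. By~\eqref{eq_product}
and~\eqref{eq_natural}, we get
\[
[\theta*\zeta\,|\,(f\otimes\id_M)(v*w)]_n\equiv
[(\theta*\zeta)(f\otimes\id_M)\,|\,v*w]_n .
\]
By Lemma~\ref{la_paths}, the products $v*w$ span $\omega(M^{\otimes n})$ and
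the products $\theta*\zeta$ span its dual, so $f\otimes\id_M\in A_n$.
Induction on $n$ gives $A_n=\End(M^{\otimes n})$, which is~\eqref{eq_slide}.

Now fix $n$ and decompose $M^{\otimes n}=\bigoplus_sV_{j(s)}$ with injections
$\iota_s$ and projections $\kappa_s$. For each $j$ that occurs, single out one
summand of type $V_j$, and call its injection and projection $\bar\iota_j$ and
$\bar\kappa_j$. Since the sum of the $H_j$ is direct, there is a linear map
\[
\Psi\colon C(M^{\otimes n})\,t^n\to H[\cG]_n,\qquad
[\zeta|w]_{V_j}\,t^n\mapsto[\zeta\bar\kappa_j|\bar\iota_jw]_n .
\]
Using~\eqref{eq_decompose}, and then~\eqref{eq_slide} for the endomorphisms
$\iota_s\bar\kappa_{j(s)}$, we find
\[
\Psi\Phi([\theta|v]_n)
=\sum_s[\theta\iota_s\bar\kappa_{j(s)}\,|\,\bar\iota_{j(s)}\kappa_sv]_n
\equiv\sum_s[\theta\,|\,\iota_s\bar\kappa_{j(s)}\bar\iota_{j(s)}\kappa_sv]_n
=\sum_s[\theta|\iota_s\kappa_sv]_n=[\theta|v]_n .
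\]
So every element of $\ker\Phi$ of degree $n$ lies in $I_\cE$. As $\Phi$
preserves degrees, $\ker\Phi=I_\cE$. The remaining claims follow from
Proposition~\ref{prop_phi}.
\end{proof}

We identify $H[\cG,\cE]$ with $B$ and define
\[
\bar\pi\colon H[\cG,\cE]\to H,\qquad xt^n\mapsto x .
\]
This homomorphism of WBAs is surjective because $M$ generates $\cC$. It sends
$[j|\ell]_0$ to $[e^j|e_\ell]_\one$ and $[p|q]_1$ to $[e^p|e_q]_M$. These
elements generate $H[\cG,\cE]$ as an algebra, so $\bar\pi$ is the map
of~\cite[Theorem~3.8 and Proposition~4.7]{Pf11}.

\section{The relations between different powers of $M$}
\label{sect_different}

It remains to compute $\ker\bar\pi$. Let
\[
G=\{\,g\in H[\cG,\cE]\mid g\text{ is group-like and }\bar\pi(g)=1\,\},
\]
and let $I_G$ be the two-sided ideal generated by all $g-1$ with $g\in G$.

\subsection{Explicit group-like elements}

Put $I_0=\{a\in I\mid V_a\leq\one\}$. The following facts are standard
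(see~\cite{ENO05}). Part~(3) is the only place where we use duals.

\begin{lemma}
\label{la_unit}
\leavevmode
\begin{enumerate}
\item[(1)] For each $j\in I$, there is exactly one $a=a(j)\in I_0$ with
$V_a\otimes V_j\neq0$.
\item[(2)] For $b\in I_0$, we have $a(b)=b$.
\item[(3)] For each $j\in I$, there is an $i\in I$ with
$V_{a(j)}\leq V_j\otimes V_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The indecomposable object $V_j\cong\one\otimes V_j$ is a direct sum of
objects $V_a\otimes V_j$ in which every $a\in I_0$ appears.

(2) For $a,b\in I_0$, the object $V_a\otimes V_b$ is a summand of both
$V_a\otimes\one\cong V_a$ and $\one\otimes V_b\cong V_b$. It therefore
vanishes if $a\neq b$.

(3) The coevaluation $\one\to V_j\otimes V_j^\ast$ is non-zero by the triangle
identity. Decomposing $\one$ and $V_j^\ast$, we find $b\in I_0$ and $i\in I$
with $V_b\leq V_j\otimes V_i$. By~(2),
$0\neq V_b\otimes V_b\leq V_b\otimes V_j\otimes V_i$, and so $b=a(j)$.
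\end{proof}

Since $1\in C(\one)$, we can write $1=\sum_{a\in I_0}u_a$ with $u_a\in H_a$.
By~\eqref{eq_coefficients}, $H_aH_j=0$ whenever $V_a\otimes V_j=0$. Expanding
$x=1x$ and $y=y1$ and using Lemma~\ref{la_unit}(1) and~(2), we obtain
\begin{equation}
\label{eq_u}
u_ax=\delta_{a,a(j)}\,x\quad(x\in H_j,\ j\in I),\qquad
u_ay=yu_a=\delta_{ab}\,y\quad(y\in H_b,\ b\in I_0).
\end{equation}

\begin{lemma}
\label{la_grouplike}
If $a\in I_0$ and $V_a\leq M^{\otimes n}$, then
$g_{a,n}:=1-u_a+u_at^n$ belongs to $G$.
\end{lemma}

\begin{proof}
The element $g=g_{a,n}$ lies in $B$ by~\eqref{eq_intro}, and $\bar\pi(g)=1$.
By~\eqref{eq_u}, multiplication by $g$ from either side acts as $t^n$ on $H_a$
and as the identity on $H_b$ for $b\in I_0\setminus\{a\}$. Since
$\Delta(1)=\sum_b\Delta(u_b)$ with $\Delta(u_b)\in H_b\otimes H_b$, we get
\[
(g\otimes g)\Delta(1)=\Delta(1)(g\otimes g)
=\sum_{b\neq a}\Delta(u_b)+\Delta(u_a)(t^n\otimes t^n)=\Delta(g).
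\]
The counit of $B$ is $\epsilon\circ\bar\pi$, so
$\epsilon(gy)=\epsilon(y)=\epsilon(yg)$ for all $y\in B$. The last two
conditions in~\eqref{eq_grouplike} thus reduce to the counit axiom.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[{\cite[Theorem~5.7]{Pf11}}]
\label{thm_main}
Let $\cC$ be as in Section~\ref{sect_prelim}, with universal coend $H$. Let
$M$ generate $\cC$, let $\cG$ be its dimension graph, and let $\cE$ be an
endomorphism system. Then $\bar\pi$ induces an isomorphism of WBAs
\[
H[\cG,\cE]/I_G\cong H .
\]
\end{theorem}

\begin{proof}
Since $\bar\pi$ is a surjective homomorphism of WBAs that vanishes on $I_G$,
it suffices to show that $\ker\bar\pi\subseteq I_G$. An element
$\sum_{j,n}x_{j,n}t^n$ of $B$, with $x_{j,n}\in H_j$, lies in $\ker\bar\pi$ if
and only if $\sum_nx_{j,n}=0$ for each $j$. Hence $\ker\bar\pi$ is spanned by
the elements
\[
xt^m-xt^n,\qquad x\in H_j,\quad V_j\leq M^{\otimes m},\quad V_j\leq M^{\otimes n}.
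\]
Given such an element, put $a=a(j)$, take $i$ as in Lemma~\ref{la_unit}(3),
and choose $r$ with $V_i\leq M^{\otimes r}$. Then $V_a$ is a summand of both
$M^{\otimes(m+r)}$ and $M^{\otimes(n+r)}$. By Lemma~\ref{la_grouplike},
$g=g_{a,m+r}$ and $h=g_{a,n+r}$ belong to $G$. As $u_ax=x$, we have
$g\,xt^n=xt^{m+n+r}=h\,xt^m$, and so
\[
xt^m-xt^n=(g-1)\,xt^n-(h-1)\,xt^m\in I_G.\qedhere
\]
\end{proof}

\subsection{The case of a simple unit}

The proof shows that the elements $g_{a,n}-1$ already generate $I_G$. If
$\one$ is simple, then $u_a=1$ and these elements are $t^n-1$, where $n$ runs
through the additive monoid $S=\{n\geq0\mid\one\leq M^{\otimes n}\}$.

\begin{corollary}
\label{cor_two}
Let $\one$ be simple.
\begin{enumerate}
\item[(1)] Let $n\in S$, and choose $\iota\colon\one\to M^{\otimes n}$ and
$\kappa\colon M^{\otimes n}\to\one$ with $\kappa\circ\iota=\id_\one$. The class
$g_n$ of $[\id_{\hV}\otimes\kappa\,|\id_{\hV}\otimes\iota]_n$ in $H[\cG,\cE]$
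is central, belongs to $G$, and does not depend on this choice.
\item[(2)] If $S_0\subseteq S$ has the same greatest common divisor as $S$,
then the $g_n-1$ with $n\in S_0$ generate $I_G$. In particular, two such
elements suffice.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By~\eqref{eq_coend}, $g_n=t^n$.

(2) Let $d=\gcd S$. The monoid generated by $S_0$ contains all sufficiently
large multiples of $d$. Modulo the ideal generated by the $t^n-1$ with
$n\in S_0$, we therefore have $t^m\equiv1$ for all such multiples $m$. For any
$n\in S$, it follows that $t^n\equiv t^nt^m=t^{n+m}\equiv1$. Finally, one can
take $S_0=\{Nd,(N+1)d\}$ with $N$ large.
\end{proof}

\section{Examples}
\label{sect_examples}

\subsection{The categories of type $\mathfrak{sl}_2$}

The modular category of $U_q(\mathfrak{sl}_2)$ at level $L\geq1$ has the
simple objects $V_0=\one,V_1,\ldots,V_L$. It is generated by $M=V_1$, with
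$V_j\otimes M\cong V_{j-1}\oplus V_{j+1}$, where terms out of range are
omitted. Thus $S$ is the set of even non-negative integers. By
Corollary~\ref{cor_two}, the single element $g_2-1$ generates $\ker\bar\pi$,
as was found in~\cite[Section~6]{Pf11}. In the formula for $g_2$, one may take
for $\iota$ the coevaluation of the self-dual object $M$, and for $\kappa$ the
evaluation divided by the value of a closed loop.

\subsection{A category with decomposable unit}
\label{sect_multi}

Let $\cC=\cC'\times\cC''$ be the product of the categories of
finite-dimensional vector spaces graded by $\Z/2$ and by $\Z/3$. Let
$M=(M',M'')$, where both entries are one-dimensional of degree one. The unit
has the two summands $V_a=(\one',0)$ and $V_b=(0,\one'')$. The first occurs in
$M^{\otimes n}$ if and only if $2\mid n$, and the second if and only if
$3\mid n$.

The homogeneous elements of $G$ are therefore the powers of $t^6$. The ideal
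generated by the elements $t^{6n}-1$ lies in $(t^6-1)H[t]$, so it does not
contain $g_{a,2}-1=u_a(t^2-1)$. This shows that inhomogeneous group-like
elements, such as those of Lemma~\ref{la_grouplike}, cannot be dispensed with
in Theorem~\ref{thm_main}.

In this example, $X\otimes X^\ast$ contains no copy of $\one$ for any simple
object $X$. The proof of~\cite[Theorem~5.7]{Pf11} chooses such a copy, and so,
as written, it applies only when $\one$ is simple. The proof above shows that
the theorem holds in the full generality in which it was stated.

\end{document}
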